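\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{exa}[thm]{Example}

\newenvironment{pff}[1][Proof]{\par\smallskip\noindent{\em #1:}}{\hfill$\Box$\par\medskip}

\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\vd}{\vartheta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\textbf{Cartan Invariants of Symmetric Groups by Double Counting and Plethysm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
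\textsc{Abstract.}
K\"ulshammer, Olsson and Robinson (KOR) proposed a diagonal form for the $\ell$-Cartan matrix of $S_n$. Bessenrodt and Hill proved that its entries agree, as a multiset, with numbers arising from a conjecture of Hill, so that Hill's conjecture implies that of KOR. Evseev later proved Hill's conjecture.

We obtain the theorem of Bessenrodt and Hill by counting one set of partitions in two ways. We also give a short proof of Hill's conjecture for every $\ell$, in which one plethystic formula supplies a diagonalizing basis at each prime. The KOR conjecture and its block version then follow from the Murnaghan--Nakayama rule.
\end{quote}

\section{Introduction}

For every integer $\ell\geq2$, prime or not, K\"ulshammer, Olsson and Robinson \cite{kor} attached $\ell$-blocks and an $\ell$-Cartan matrix $C_\ell(n)$ to the symmetric group $S_n$. They predicted that $C_\ell(n)$ is unimodularly equivalent to a diagonal matrix with explicit entries $r_\ell(\mu)$, indexed by the partitions of $n$ with no part divisible by $\ell$. By a theorem of Donkin \cite{d}, $C_\ell(n)$ has the same invariant factors as the Cartan matrix of the Iwahori--Hecke algebra of $S_n$ at a primitive $\ell$th root of unity. Its determinant was studied in \cite{bk,bo,bos}.

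Working with the basic representation of an affine Kac--Moody algebra, Hill \cite{h} reduced the problem to certain matrices $X_{\ell,d}$ indexed by the partitions $\ld$ of $d$. He conjectured a diagonal form for them, with entries $\vd_\ell(\ld)$, and proved it when $\ell=p^r$ with $r\leq p$. The main theorem of Bessenrodt and Hill \cite[Theorem 5.2]{bh} says that the $\vd_\ell(\ld)$, taken with the appropriate multiplicities, form the same multiset as the $r_\ell(\mu)$. They deduced the KOR conjecture for those $\ell$ in which each prime $p$ has exponent at most $p$.

The restriction on $\ell$ was removed by Evseev \cite{e}. He used Brauer's characterization of characters to pass to partitions into powers of one prime, and then analyzed the resulting matrix combinatorially. He also reproved Hill's reduction by means of wreath products and an isometry of Rouquier \cite{r}. Evseev and Tsuchioka \cite{et} extended these results to specializations of the graded Cartan matrix.

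Our first purpose is to simplify the proof of the theorem of Bessenrodt and Hill, which is Theorem~\ref{thm:main} below. Their argument divides the multiplicities of a class regular partition by $\ell$, sorts both multisets into fibers over class regular partitions, and computes the size of each fiber by a separate generating function on each side. We keep their division with remainder, but apply it to \emph{all} partitions. The fibers are then unnecessary, and the theorem becomes a single double count. This proof needs only the notation of section~\ref{ss:par} and the rewriting (\ref{eq:theta}) of the definition of $\vd_\ell$.

Our second purpose is to reach the conclusion about Cartan matrices without quoting the theorems of Hill or Evseev. Like Hill, we study the coefficients of $H(t)^\ell$, where $H(t)$ is the generating series of the complete symmetric functions. In place of his recursively built bases we use the closed formula (\ref{eq:power}), which works for every $\ell$. To our knowledge this construction is new. It gives the required divisibilities in section~\ref{s:inv}, and the determinant computed in section~\ref{s:det} shows that they are exact. In section~\ref{s:blocks} we prove the multiset identity and pass to blocks by a linear change of variables.

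The theorems themselves are due to the authors named above; our contribution is the proofs. These rely only on textbook facts about symmetric functions and the abacus. References to \cite{bh} follow the numbering of its arXiv version of September 2008.

\section{Background and preliminaries}

Throughout, $\ell\geq2$ is fixed. We write $\nu_p$ for the $p$-adic valuation. For a positive integer $a$ and a set of primes $\pi$, we put $a_\pi=\prod_{p\in\pi}p^{\nu_p(a)}$.

\subsection{Partitions and Generating Functions}\label{ss:par}
Let $\Par$ be the set of all partitions and $\Par(d)$ the set of partitions of $d$, which is empty for $d<0$. A partition $\ld$ has size $|\ld|$, has $l(\ld)$ parts, and has $m_k(\ld)$ parts equal to $k$. It is \emph{$\ell$-regular} if all $m_k(\ld)<\ell$, and \emph{$\ell$-class regular} if none of its parts is a multiple of $\ell$. The $\ell$-class regular partitions form the set $\Par_\ell$, and those of size $n$ form $\Par_\ell(n)$.

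All partitions are counted by $P(q)=\prod_{k\geq1}(1-q^k)^{-1}$, and the $\ell$-regular ones by
\[
P_\ell(q)=\prod_{k\geq1}\bigl(1+q^k+\cdots+q^{(\ell-1)k}\bigr)=\frac{P(q)}{P(q^\ell)}.
\]
We denote by $k(a,d)$ the coefficient of $q^d$ in $P(q)^a$.

\subsection{Symmetric Functions}
Let $\Ld=\bigoplus_d\Ld_d=\Z[h_1,h_2,\ldots]$ be the ring of symmetric functions in $x_1,x_2,\ldots$, with the notation of \cite[Chapter I]{m}. Thus $\Ld_\Q=\Q[p_1,p_2,\ldots]$ and
\[
H(t)=\sum_{k\geq0}h_kt^k=\exp\Bigl(\sum_{k\geq1}\frac{p_kt^k}{k}\Bigr).
\]
The Schur functions $s_\ld$ are orthonormal for the usual scalar product, and the adjoint of multiplication by $p_k$ is $k\,\partial/\partial p_k$.

The substitution $x_i\mapsto x_i^j$ defines a ring endomorphism $\psi_j$ of $\Ld$, with $\psi_j(p_k)=p_{jk}$. If $\sigma\in S_m$ has cycle lengths $j_1,\ldots,j_s$, put $l(\sigma)=s$ and $\psi_\sigma(g)=\psi_{j_1}(g)\cdots\psi_{j_s}(g)$. For $g\in\Ld$ homogeneous of positive degree, we have
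\begin{equation}\label{eq:pleth}
\sum_{\sigma\in S_m}\psi_\sigma(g)\in m!\,\Ld .
\end{equation}
This is the familiar integrality of the plethysm $h_m[g]$. To see it, write $g=\sum_u a_uu$ as an integer combination of monomials $u$. By the exponential formula,
\[
\sum_{m\geq0}\frac{t^m}{m!}\sum_{\sigma\in S_m}\psi_\sigma(g)
=\exp\Bigl(\sum_{j\geq1}\frac{\psi_j(g)t^j}{j}\Bigr)=\prod_u(1-ut)^{-a_u},
\]
and the product has integer coefficients.

\subsection{Cores and Quotients}
A partition $\ld$ corresponds bijectively to its $\ell$-core $\rho$ together with its $\ell$-quotient $(\ld^{(1)},\ldots,\ld^{(\ell)})$. Here $|\ld|=|\rho|+\ell w$, where $w=\sum_i|\ld^{(i)}|$ is the \emph{weight} of $\ld$; see \cite[\S2.7]{jk}. So if $d^0_\ell(n)$ is the number of $\ell$-cores of size $n$, then
\begin{equation}\label{eq:cores}
\sum_{n\geq0}d_\ell^0(n)q^n=\frac{P(q)}{P(q^\ell)^\ell}.
\end{equation}

Let $L_{\rho,w}$ be the $\Z$-span of the $s_\ld$ with core $\rho$ and weight $w$. Give $A=\Ld^{\otimes\ell}$ the total grading and the product scalar product, and let $p_k^{(i)}$ denote $p_k$ in the $i$th factor. The next lemma is the well-known abacus form of the Murnaghan--Nakayama rule. We include a proof to account for the signs.

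\begin{lem}\label{lem:abacus}
Fix $\rho$ and $w$. There are isometries $L_{\rho,j}\cong A_j$, for $0\leq j\leq w$, with the following property. If $k\geq1$ and $j+k\leq w$, then multiplication by $p_{\ell k}$ maps $L_{\rho,j}$ into $L_{\rho,j+k}$ and corresponds to multiplication by $p_k^{(1)}+\cdots+p_k^{(\ell)}$.
\end{lem}

\begin{pff}
For $\beta\in\Z_{\geq0}^N$ put $S(\beta)=\det(x_i^{\beta_j})/\det(x_i^{N-j})$. This is alternating in $\beta$, and $S(\ld+\delta)=s_\ld$ in $N$ variables, where $\delta=(N-1,\ldots,0)$. Moreover, $p_kS(\beta)$ is the sum of the $N$ terms obtained by adding $k$ to one entry of $\beta$ \cite[I.3, Example 11]{m}.

Take $N\geq|\rho|+\ell w$ so large that each residue class modulo $\ell$ contains at least $w$ entries of $\rho+\delta$. For $\ld$ with core $\rho$ and weight at most $w$, sort the entries of $\ld+\delta$ by residue class, and then decreasingly. This gives a sequence $\beta$ whose $i$th segment has the entries $\ell\gamma^{(i)}_j+i-1$. The length of $\gamma^{(i)}$ depends only on $\rho$, and $S(\gamma^{(i)})=s_{\ld^{(i)}}$. Hence
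\[
S(\beta)\longmapsto S(\gamma^{(1)})\otimes\cdots\otimes S(\gamma^{(\ell)})
\]
is a signed bijection of orthonormal bases. The formula remains valid for unsorted $\gamma^{(i)}$, as both sides are alternating in each of them. Finally, adding $\ell k$ to one entry of $\beta$ amounts to adding $k$ to one entry of one $\gamma^{(i)}$.
\end{pff}

\section{The Invariants}\label{s:inv}

For $k\geq1$, put $\ell_k=\ell/(\ell,k)$, and write $\pi_k$ for the set of its prime divisors.

\begin{dfn}(\cite{h}, \cite[Definition 3.5]{bh})
For $\ld\in\Par$, the positive integer $\vd_\ell(\ld)$ is specified as follows. For each prime $p$, with $r=\nu_p(\ell)$,
\begin{equation}\label{eq:def}
\nu_p(\vd_\ell(\ld))=\sum_{k:\ \nu_p(k)<r}\Bigl((r-\nu_p(k))\,m_k(\ld)+\nu_p(m_k(\ld)!)\Bigr).
\end{equation}
\end{dfn}

We have $\nu_p(\ell_k)=\max(r-\nu_p(k),0)$, so $\nu_p(k)<r$ exactly when $p\in\pi_k$. Thus, as is also noted in \cite[Lemma 5.6]{bh},
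\begin{equation}\label{eq:theta}
\vd_\ell(\ld)=\prod_{k\geq1}\ell_k^{\,m_k(\ld)}\,(m_k(\ld)!)_{\pi_k}.
\end{equation}

Let $\ph$ be the algebra endomorphism of $\Ld_\Q$ with $\ph(p_k)=\ell p_k$. It commutes with every $\psi_j$, as one sees on the power sums. It also sends $H(t)$ to $H(t)^\ell$, so it preserves $\Ld$. Let $X_{\ell,d}$ be its matrix on $\Ld_d$ in the basis $(h_\ld)$. The entries are $\la m_\ld,\ph(h_\mu)\ra$, with $m_\ld$ the monomial symmetric function, so this is the matrix $X_{\ell,d}$ of \cite{bh}.

The following theorem was conjectured by Hill and proved by Evseev \cite{e}.

\begin{thm}\label{thm:hill}
The matrix $X_{\ell,d}$ is unimodularly equivalent to
\[
\diag\{\vd_\ell(\ld)\mid\ld\in\Par(d)\}.
\]
\end{thm}

The proof will be completed in section~\ref{s:det}. First observe that
\begin{equation}\label{eq:hk}
\ph(h_k)\in\ell_k\Ld .
\end{equation}
Indeed, the derivative of $H(t)^\ell$ is $\ell H(t)^{\ell-1}H'(t)$, and so $k\,\ph(h_k)\in\ell\Ld$.

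It follows that $\ph(h_k^m)$ is divisible by $\ell_k^m$. To account for the factorials in (\ref{eq:theta}), we correct $h_k^m$ by a multiple of $\ell_k$.

\begin{lem}\label{lem:key}
Let $k,c\geq1$, and let $f\in\Ld_k$ satisfy $\ph(f)\in c\Ld$. For $m\geq0$, set
\begin{equation}\label{eq:power}
f^{\la m\ra}=\sum_{\sigma\in S_m}c^{\,m-l(\sigma)}\,\psi_\sigma(f)\ \in\ \Ld_{km}.
\end{equation}
Then $f^{\la m\ra}\equiv f^m \pmod{c\Ld}$ and $\ph(f^{\la m\ra})\in c^m\,m!\,\Ld$.
\end{lem}

\begin{pff}
The identity permutation contributes $f^m$, and every other term is a multiple of $c$. Write $\ph(f)=cg$. Since $\ph$ commutes with the $\psi_j$, we have $\ph(\psi_\sigma(f))=c^{\,l(\sigma)}\psi_\sigma(g)$. Therefore $\ph(f^{\la m\ra})=c^m\sum_\sigma\psi_\sigma(g)$, and (\ref{eq:pleth}) applies.
\end{pff}

\begin{prp}\label{prp:basis}
Let $p$ be a prime. For each $\ld\in\Par(d)$ there is $g_\ld\in\Ld_d$ with
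\[
g_\ld\equiv h_\ld\pmod{p\Ld}
\qquad\text{and}\qquad
\ph(g_\ld)\in p^{\nu_p(\vd_\ell(\ld))}\Ld .
\]
\end{prp}

\begin{pff}
By (\ref{eq:hk}), Lemma~\ref{lem:key} applies to $f=h_k$ with $c=\ell_k$. Take
\[
g_\ld=\prod_{k:\ p\,\mid\,\ell_k}h_k^{\la m_k(\ld)\ra}\ \prod_{k:\ p\,\nmid\,\ell_k}h_k^{m_k(\ld)} .
\]
Then $g_\ld\equiv h_\ld$ modulo $p$. Also $\ph(g_\ld)$ is divisible by $\prod_{k:\,p\mid\ell_k}\ell_k^{m_k(\ld)}m_k(\ld)!$, which by (\ref{eq:theta}) has the same $p$-adic valuation as $\vd_\ell(\ld)$.
\end{pff}

\begin{exa}
Take $\ell=8$, $p=2$ and $d=2$, which is outside the range covered in \cite{h}. Here $g_{(2)}=h_2$ and $g_{(1^2)}=p_1^2+8p_2=16h_2-7h_1^2$, and
\[
\ph(g_{(2)})=4\,(2h_2+7h_1^2),\qquad \ph(g_{(1^2)})=128\,h_2 .
\]
The factors displayed are $\vd_8((2))=4$ and $\vd_8((1^2))=128$.
\end{exa}

\section{The Determinant}\label{s:det}

The $p_\ld$ are eigenvectors of $\ph$, so $\det X_{\ell,d}=\prod_{\ld\in\Par(d)}\ell^{\,l(\ld)}$. The next statement is \cite[Proposition 4.1]{bh}, where it is deduced from known formulas for Cartan determinants. A standard count of parts is enough.

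\begin{prp}\label{prp:det}
We have $\prod_{\ld\in\Par(d)}\vd_\ell(\ld)=\det X_{\ell,d}$.
\end{prp}

\begin{pff}
All sums over $\ld$ run through $\Par(d)$. Put $M_k=\sum_\ld m_k(\ld)$. Exactly $|\Par(d-jak)|$ partitions of $d$ have at least $ja$ parts equal to $k$, so
\[
\sum_\ld\Bigl\lfloor\frac{m_k(\ld)}{a}\Bigr\rfloor=\sum_{j\geq1}|\Par(d-jak)|\qquad(a\geq1).
\]
The right side depends only on $ak$, and hence equals $M_{ak}$. Let $p$ be a prime and $r=\nu_p(\ell)$. By (\ref{eq:def}) and Legendre's formula $\nu_p(m!)=\sum_{i\geq1}\lfloor m/p^i\rfloor$,
\[
\sum_\ld\nu_p(\vd_\ell(\ld))=\sum_{k:\ \nu_p(k)<r}\Bigl((r-\nu_p(k))M_k+\sum_{i\geq1}M_{p^ik}\Bigr).
\]
If $\nu_p(j)=v$, then $M_j$ occurs on the right $\max(r-v,0)+\min(v,r)=r$ times. The total is therefore $r\sum_jM_j=r\sum_\ld l(\ld)=\nu_p(\det X_{\ell,d})$.
\end{pff}

\begin{pff}[Proof of Theorem~\ref{thm:hill}]
Fix a prime $p$, and let $\Delta=\diag\{p^{\nu_p(\vd_\ell(\ld))}\}$. Proposition~\ref{prp:basis} provides integer matrices $U$ and $V$ with
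\[
X_{\ell,d}\,U=V\Delta,\qquad U\equiv I\pmod p .
\]
Taking determinants and using Proposition~\ref{prp:det}, we find that $p\nmid\det V$. So $U$ and $V$ are invertible over $\Z_{(p)}$, and the cokernels of $X_{\ell,d}$ and $\diag\{\vd_\ell(\ld)\}$ have isomorphic $p$-parts. This holds for all $p$, so the two matrices have the same Smith normal form.
\end{pff}

\section{$\ell$-Blocks of Symmetric Groups}\label{s:blocks}

A conjugacy class of $S_n$ is called $\ell$-regular if its cycle type lies in $\Par_\ell(n)$. Restrict the irreducible characters to these classes, and choose a $\Z$-basis of the group spanned by the restrictions. Let $D$ be the matrix whose rows are the coordinates of the restrictions. Then $C_\ell(n)=D^tD$, and its unimodular equivalence class is independent of the basis. Using only the characters with a given $\ell$-core, which form an \emph{$\ell$-block} $B$, one obtains $C_\ell(B)$ in the same way.

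For \emph{every} partition $\mu$, class regular or not, put
\[
r_\ell(\mu)=\prod_{k\geq1}\ell_k^{\lfloor m_k(\mu)/\ell\rfloor}\,
\bigl(\lfloor m_k(\mu)/\ell\rfloor!\bigr)_{\pi_k}.
\]

\begin{cnj}\label{cnj:kor}(\cite[Conjecture 6.4]{kor})
The matrices $C_\ell(n)$ and $\diag\{r_\ell(\mu)\mid\mu\in\Par_\ell(n)\}$ are unimodularly equivalent.
\end{cnj}

Let $m_\ell^n(d)$ be the coefficient of $q^{n-\ell d}$ in $P_\ell(q)/P(q^\ell)$. We come to the main theorem of \cite{bh}.

\begin{thm}\label{thm:main}
For all $\ell\geq2$ and $n\geq0$ there is an equality of multisets
\[
\{r_\ell(\mu)\mid\mu\in\Par_\ell(n)\}
=\{\vd_\ell(\ld)^{m_\ell^n(d)}\mid\ld\in\Par(d),\ d\leq\lfloor n/\ell\rfloor\},
\]
where the exponents indicate multiplicities.
\end{thm}

\begin{pff}
Fix a positive integer $N$, and let
\[
R(q)=\sum_{\mu\in\Par_\ell:\ r_\ell(\mu)=N}q^{|\mu|},\qquad
\Theta(q)=\sum_{\ld\in\Par:\ \vd_\ell(\ld)=N}q^{|\ld|}.
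\]
We count in two ways all $\mu\in\Par$ with $r_\ell(\mu)=N$.

Parts $k$ divisible by $\ell$ have $\ell_k=1$, so they do not affect $r_\ell(\mu)$. Splitting them off gives the generating function $R(q)P(q^\ell)$.

Alternatively, write $m_k(\mu)=\ell\,m_k(\ld)+m_k(\eta)$, with $\ld$ arbitrary and $\eta$ $\ell$-regular. Then $r_\ell(\mu)=\vd_\ell(\ld)$ by (\ref{eq:theta}), which gives the generating function $\Theta(q^\ell)P_\ell(q)$.

Hence $R(q)=\Theta(q^\ell)\,P_\ell(q)/P(q^\ell)$. The coefficients of $q^n$ on the two sides are the multiplicities of $N$ in the two multisets.
\end{pff}

\begin{exa}
For $\ell=4$ and $n=8$ we have $m_4^8(0)=11$, $m_4^8(1)=3$ and $m_4^8(2)=1$. The multiset on the right is $\{1^{11},2,4^3,32\}$. On the left, $32$ comes from $(1^8)$ and $2$ comes from $(2^4)$. The value $4$ comes from $(3,1^5)$, $(2^2,1^4)$ and $(2,1^6)$, and the other eleven elements of $\Par_4(8)$ give $1$.
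\end{exa}

It remains to connect these numbers with the Cartan matrix. The following reduction is due to Hill \cite[Theorem 1.1]{h}; see also \cite[Theorem 3.1]{bh} and \cite[\S3]{e}. We retain Hill's idea of letting unimodular matrices act on a tensor power of $\Ld$, but apply it directly to Lemma~\ref{lem:abacus}.

\begin{prp}\label{prp:red}
Up to unimodular equivalence, $C_\ell(n)$ is the direct sum of the $C_\ell(B)$. If $B$ has weight $w$, then $C_\ell(B)$ is unimodularly equivalent to the direct sum, over $0\leq d\leq w$, of $k(\ell-2,w-d)$ copies of $X_{\ell,d}$.
\end{prp}

\begin{pff}
Identify the generalized characters of $S_n$ with $\Ld_n$ by the characteristic map \cite[I.7]{m}. The kernel of restriction to the $\ell$-regular classes is then $\Ld_n\cap\sum_kp_{\ell k}\Ld_\Q$. By Lemma~\ref{lem:abacus}, this kernel is the direct sum of its intersections with the blocks, which proves the first assertion.

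Let $B$ have core $\rho$, and identify $L_{\rho,w}$ with $A_w$. Let $K\subseteq A_w$ be the kernel of restriction, and $K^\perp$ its orthogonal complement in $A_w$. If the matrix $D$ of $B$ has $s$ columns, then $D^t$ induces an isomorphism $A_w/K\to\Z^s$. By duality, $D$ is an isomorphism $\Z^s\to K^\perp$. So $C_\ell(B)=D^tD$ is a matrix of the natural map
\begin{equation}\label{eq:map}
K^\perp\longrightarrow A_w/K .
\end{equation}

For $v\in\Z^\ell$, put $p_k(v)=\sum_iv_ip_k^{(i)}$, and let $\Ld(v)$ be the image of $\Ld$ under $p_k\mapsto p_k(v)$. This substitution sends $H(t)$ to $\prod_iH^{(i)}(t)^{v_i}$, where $H^{(i)}$ is $H$ in the $i$th factor. Hence $\Ld(v)\subseteq A$. Linear substitutions from $GL_\ell(\Z)$ therefore act on $A$ by graded automorphisms, and $A=\bigotimes_v\Ld(v)$ whenever $v$ runs through a basis of $\Z^\ell$.

Let $e_1,\ldots,e_\ell$ be the standard basis, and set
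\[
u=e_1+\cdots+e_\ell,\qquad z=\ell e_1-u,\qquad F=\bigotimes_{i=2}^{\ell-1}\Ld(e_i-e_1).
\]
The vectors $e_1,e_2-e_1,\ldots,e_{\ell-1}-e_1$ are completed to a basis by $u$, and also by $z$. Thus
\[
A=F\otimes\Ld(e_1)\otimes\Ld(u)=F\otimes\Ld(e_1)\otimes\Ld(z).
\]
By Lemma~\ref{lem:abacus}, $K=A_w\cap\sum_kp_k(u)A_\Q$. The first factorization gives $A_w/K=(F\otimes\Ld(e_1))_w$.

Taking adjoints, $K^\perp$ is the common kernel in $A_w$ of the derivations $\sum_i\partial/\partial p_k^{(i)}$. The vectors $e_i-e_1$ and $z$ have coordinate sum zero, so in the second factorization these derivations are the $\partial/\partial p_k(e_1)$. This gives $K^\perp=(F\otimes\Ld(z))_w$.

Since $p_k(z)=\ell p_k(e_1)-p_k(u)$, the map (\ref{eq:map}) is $1\otimes\ph$ on $(F\otimes\Ld)_w$. Finally, $F_{w-d}$ is free of rank $k(\ell-2,w-d)$.
\end{pff}

We can now deduce \cite[Conjecture 5.4]{bh} and the KOR conjecture, both first proved in full in \cite{e}. In particular, we recover \cite[Corollary 5.3]{bh} without its hypothesis on $\ell$.

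\begin{cor}
Let $\ell\geq2$. For a block $B$ of weight $w$, the matrix $C_\ell(B)$ is unimodularly equivalent to the diagonal matrix in which each $\ld\in\Par(d)$, $d\leq w$, contributes $k(\ell-2,w-d)$ entries $\vd_\ell(\ld)$. Moreover, Conjecture~\ref{cnj:kor} holds.
\end{cor}

\begin{pff}
The first assertion combines Proposition~\ref{prp:red} with Theorem~\ref{thm:hill}. There are $d_\ell^0(n-\ell w)$ blocks of $S_n$ of weight $w$, so $\ld\in\Par(d)$ contributes
\[
\sum_{w\geq d}d_\ell^0(n-\ell w)\,k(\ell-2,w-d)
\]
entries to a diagonal form of $C_\ell(n)$. By (\ref{eq:cores}), this is the coefficient of $q^{n-\ell d}$ in $P(q)/P(q^\ell)^2=P_\ell(q)/P(q^\ell)$, namely $m_\ell^n(d)$. Now apply Theorem~\ref{thm:main}.
\end{pff}

\end{document}
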